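\documentclass{amsart}
\usepackage[margin=1.4in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{#1}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\gr}{gr}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ext}[1]{{\textstyle\bigwedge^{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}

\title{When is the omega invariant of a matroid nonzero?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05B35 (13F55 52B45 52C25)}

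\begin{document}

\begin{abstract}
Speyer's polynomial $g_M(t)=g_1t+\cdots+g_rt^r$ of a rank $r$ matroid begins with Crapo's $\beta$-invariant and ends with the $\omega$-invariant of Fink, Shaw and Speyer. Crapo proved that $\beta$ detects connectivity. We prove the corresponding theorem for $\omega$: a connected matroid has $\omega(M)>0$ if and only if $\sum_j(2\rk S_j-1)\ge 2r$ for every partition of its ground set into two or more parts $S_j$. This can be tested in polynomial time. For a $3$-connected graph, it is equivalent to generic global rigidity in the plane. We also prove a vanishing theorem for the other coefficients, in which the failures of this inequality on compatible partitions add up to lower the degree of $g_M(t)$. No realizability is assumed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Throughout, $M$ is a matroid of rank $r$ on a set $E$ with $n\geq 2$ elements, and $\Delta(M)\subset\RR^E$ is its base polytope. We write $e_S$ for the indicator vector of $S\subseteq E$.

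Speyer's $f$-vector conjecture \cite{Spe08} bounds the number of interior faces of each dimension in a subdivision of a hypersimplex into matroid polytopes. To attack it, Speyer \cite{Spe09} and Fink and Speyer \cite{FS12} constructed a polynomial
\[ g_M(t)=g_1(M)\,t+g_2(M)\,t^2+\cdots+g_r(M)\,t^r . \]
It vanishes if $M$ has a loop or coloop, and it is multiplicative under direct sums. If $\Delta(M)$ is subdivided into matroid polytopes, then $g_M$ is the sum of $g_N$ over the interior faces $\Delta(N)$.

The coefficient $g_1(M)$ is Crapo's invariant $\beta(M)$. The two basic facts about $\beta$ are that it is nonnegative, and that it is positive exactly when $M$ is connected \cite{Crapo}. Fink, Shaw and Speyer \cite{FSS} began the study of the last coefficient, $\omega(M):=g_r(M)$. The analogue of the first fact is now known. Berget and Fink \cite{BF} proved that $\omega(M)\ge 0$, and Eur, Fink and Larson \cite{EFL} gave a second proof as part of a vanishing theorem for matroids. Nonnegativity of all the coefficients has been proved for matroids realizable over $\CC$ \cite{Spe09}, for paving matroids \cite{WangPaving} and for split matroids \cite{GX}.

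This paper concerns the analogue of the second fact. The question is natural from the side of subdivisions, because the faces on which a coefficient of $g$ is unexpectedly nonzero account for the gap in Speyer's bound. The earlier results that we know of are the following. Call $S\subseteq E$ \newword{crowded} if $|S|\ge 2\rk S$. Fink, Shaw and Speyer determined when $\omega(M)=0$ for $r\le 3$, for $n=2r$ and for $n=2r+1$ \cite[Sections 11 and 12]{FSS}. For connected $M$, they also showed that $\omega(M)=0$ if some proper nonempty $S$ has $|S|-2\rk S\ge n-2r$ \cite[Section 10]{FSS}. The minimal nonempty crowded sets are the circuits of a matroid $D(M)$, which is the diagonal Dilworth truncation $D(M,M)$ of \cite{BF}. For connected $M$, Berget and Fink showed that $\omega(M)=0$ if $D(M)$ has rank less than $2r-1$, and in the remaining case they expressed $\omega(M)$ as a sum of dimensions of homology groups.

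\subsection{Main results}
Since $\omega$ is multiplicative, it is enough to treat connected matroids. Let $\cP$ be a partition of $E$ into two or more nonempty parts. We define its \newword{deficiency} to be
\[ \df_M(\cP)=2r-\sum_{S\in\cP}(2\rk_M S-1). \]
The partition with a single part is given deficiency $0$ by convention. Our first theorem decides when $\omega$ vanishes, in every rank and corank.

\begin{theorem}\label{MainOmega}
For a connected matroid $M$, the following are equivalent.
\begin{enumerate}
\item $\omega(M)>0$.
\item No partition of $E$ has positive deficiency.
\item Every two elements of $E$ lie in a common minimal nonempty crowded set; that is, $D(M)$ is connected.
\end{enumerate}
If these conditions fail, then $\omega(M)=0$. If they hold, then $\omega(M)\ge\omega(M|A)$ for every connected restriction $M|A$.
\end{theorem}

The theorem has several consequences, which we derive in Section~\ref{SpecialCases}. One can decide whether $\omega(M)>0$ in polynomial time. Positivity of $\omega$ passes from a connected matroid to every matroid whose polytope contains its polytope. We obtain the equality case of Speyer's bound for the interior faces of least dimension. Finally, the top coefficient of $g$ has a meaning in distance geometry.

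\begin{cor}\label{MainRigid}
A simple $3$-connected graph is generically globally rigid in the plane if and only if its cycle matroid has $\omega>0$.
\end{cor}

The implication from (1) to (2) is a special case of a vanishing theorem for all the coefficients of $g$. Call two partitions $\cP$ and $\cP'$ of $E$ \newword{compatible} if $S\cup S'=E$ for some $S\in\cP$ and $S'\in\cP'$.

\begin{theorem}\label{MainDegree}
Let $M$ be connected, and let $\cP_1,\dots,\cP_m$ be pairwise compatible partitions of $E$. Then
\[ \deg g_M(t)\ \le\ r-\sum_{i=1}^m\df_M(\cP_i). \]
\end{theorem}

Let $\delta(M)\geq 0$ be the largest total deficiency of a family of pairwise compatible partitions. We expect that these families are the only obstruction.

\begin{conj}\label{DegreeConj}
If $M$ is connected, then $\deg g_M(t)=r-\delta(M)$.
\end{conj}

Theorem~\ref{MainOmega} proves the conjecture when $\delta(M)=0$, and we check it for series-parallel matroids and in rank at most $3$. We have not been able to prove the lower bound on the degree in general, and we do not address the signs of the intermediate coefficients. The shape of the conjecture recalls the theorem of K\'alm\'an and T\'othm\'er\'esz \cite{KT}, which expresses the degree of the interior polynomial of a digraph through a packing of directed cuts.

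Section~\ref{CrowdedSection} contains the matroid theory that we need. We prove Theorem~\ref{MainDegree} in Sections~\ref{LocalizationSection} and~\ref{DegreeSection}, by regrouping the localization formula of \cite{FS12} into a sum over faces of $\Delta(M)$. We prove Theorem~\ref{MainOmega} in Sections~\ref{ComplexSection} and~\ref{OmegaSection}. There we build $D(M)$ by adding ears, and for each ear we find a Cohen--Macaulay subcomplex of a complex of Berget and Fink. Their Cohen--Macaulayness theorem is an essential input. Ear decompositions of $D(M)$ for graphic $M$ play a central role in the work of Jackson and Jord\'an \cite{JJ}.

\section{Crowded sets, partitions and ears}\label{CrowdedSection}

\subsection{The matroid of minimal crowded sets}
Let $M$ be loop-free. A set $X$ is independent in $D=D(M)$ if $|Y|\le 2\rk Y-1$ for every nonempty $Y\subseteq X$. By the theory of Dilworth truncation \cite[Section 48.2]{Schrijver}, \cite[Section 11.1]{Oxley}, this defines a matroid, with rank function
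\begin{equation}\label{DRank}
\rk_D X=\min\Big\{\sum_j(2\rk X_j-1)\ :\ X=X_1\sqcup\cdots\sqcup X_s,\ X_j\neq\emptyset\Big\}.
\end{equation}
A rank without a subscript always refers to $M$. Clearly $D(M|A)=D|A$.

We will use the matroid union theorem \cite[Section 42.1]{Schrijver} in the following form. Given matroids $M'$ and $M''$ on a set $X$, we can partition $X$ into an independent set of $M'$ and an independent set of $M''$ if and only if $|Y|\le\rk_{M'}Y+\rk_{M''}Y$ for all $Y\subseteq X$.

Every circuit $C$ of $D$ has $|C|=2\rk C$, and all its subsets satisfy $|Y|\le 2\rk Y$. Hence $C$ is the disjoint union of two bases of $M|C$. We call $I\subset C$ a \newword{half} of $C$ if $I$ and $C\setminus I$ are both independent in $M$.

We regard a one-element matroid as connected.

\begin{lemma}\label{ConnectedRank}
If $X\neq\emptyset$ and $D|X$ is connected, then $\rk_DX=2\rk X-1$.
\end{lemma}

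\begin{proof}
Take a partition attaining the minimum in \eqref{DRank}. Then
\[ \rk_DX=\sum_j(2\rk X_j-1)\ge\sum_j\rk_DX_j\ge\rk_DX . \]
So every $X_j$ is a separator of $D|X$, and there is only one part.
\end{proof}

\begin{lemma}\label{TwoIffThree}
The matroid $D$ is connected if and only if no partition of $E$ has positive deficiency. In this case $M$ is connected.
\end{lemma}

\begin{proof}
Suppose that $D$ is connected and that $\cP$ has at least two parts. Then
\[ \sum_{S\in\cP}(2\rk S-1)\ge\sum_{S\in\cP}\rk_DS>\rk_DE=2r-1, \]
so $\df_M(\cP)\le0$. If $D$ is disconnected, let $\cP$ be the partition into its components. Lemma~\ref{ConnectedRank} gives $\sum_{S\in\cP}(2\rk S-1)=\rk_DE\le 2r-1$, so $\df_M(\cP)\ge1$. Finally, a proper nonempty separator $S$ of $M$ would give a partition $\{S,E\setminus S\}$ of deficiency $2$.
\end{proof}

\subsection{Ears}
Let $A$ be a nonempty set with $D|A$ connected. An \newword{ear} of $A$ is a circuit $S$ of $D/A$ which is independent in $D$.

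\begin{lemma}\label{EarsExist}
If $D$ is connected and $A\neq E$, then $A$ has an ear. For any ear $S$ of $A$:
\begin{enumerate}
\item every circuit of $D$ contained in $A\cup S$ but not in $A$ contains $S$ and meets $A$, and at least one such circuit exists;
\item $D|(A\cup S)$ is connected;
\item $|S|=2k+1$, where $k=\rk(A\cup S)-\rk A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If every circuit of $D/A$ were dependent in $D$, then $D/A$ would equal $D\setminus A$, and $A$ would be a separator. So an ear exists.

Let $C\subseteq A\cup S$ be a circuit of $D$ not contained in $A$. Then $C\setminus A$ is dependent in $D/A$, so it equals $S$. Since $S$ is independent in $D$, the circuit $C$ meets $A$. Such a $C$ exists because every circuit of $D/A$ has the form $C\setminus A$. This proves (1), and (2) follows. For (3), apply Lemma~\ref{ConnectedRank} to both ranks in the equation $\rk_D(A\cup S)=\rk_DA+|S|-1$.
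\end{proof}

An ear may lie in many circuits. The next proposition says that they can all be halved in the same way along the ear.

\begin{prop}\label{CommonHalf}
Let $S$ be an ear of $A$, with $|S|=2k+1$. There is a set $\sigma\subseteq S$ with $k+1$ elements such that every circuit $C$ of $D$ with $S\subseteq C\subseteq A\cup S$ has a half containing $\sigma$.
\end{prop}

\begin{proof}
Choose one such circuit, and write it as the disjoint union of two halves. Each half spans $S$ in $M$, so its intersection with $S$ spans the rank $k$ matroid $(M/A)|S$. The two intersections therefore have sizes $k+1$ and $k$. Call them $\sigma$ and $\tau$, respectively. Then $\sigma$ is independent in $M$, we have $\rk(A\cup\sigma)=\rk A+k$, and $\tau$ is independent in $M/A$.

Now let $C$ be any circuit as in the statement, and put $C_0=C\cap A$. For $Y\subseteq C_0$, submodularity gives
\[ \rk(Y\cup\sigma)\ge\rk Y+\rk(A\cup\sigma)-\rk A=\rk Y+k, \]
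and hence $\rk_{M/\sigma}Y\ge\rk Y-1$. As $C_0$ is independent in $D$, every nonempty $Y\subseteq C_0$ satisfies
\[ |Y|\le2\rk Y-1\le\rk Y+\rk_{M/\sigma}Y . \]
By the matroid union theorem, $C_0=I_0\sqcup J_0$ with $I_0$ independent in $M/\sigma$ and $J_0$ independent in $M$. Both $I_0\cup\sigma$ and $J_0\cup\tau$ are then independent in $M$, so $I_0\cup\sigma$ is a half of $C$.
\end{proof}

\section{Localization along a subset}\label{LocalizationSection}

\subsection{The formula of Fink and Speyer}
Let $N$ be a matroid on a nonempty set with $p$ elements. For an ordering $\pi=(\pi_1,\dots,\pi_p)$ of the ground set, let $B(\pi)$ be the lexicographically first basis. Take variables $u$, $v$ and $T_e$, and set
\[
f_\pi=\prod_{e\in B(\pi)}(1-uT_e^{-1})\prod_{e\notin B(\pi)}(1-vT_e),
\qquad
H_N=\sum_\pi\frac{f_\pi}{\prod_{k=1}^{p-1}(1-T_{\pi_{k+1}}/T_{\pi_k})}.
\]
This is the localization formula for the equivariant Euler characteristic
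\begin{equation}\label{HAsChi}
H_N=\sum_{i,j}\chi^T\big(\ext{i}\cS_N\cdot\ext{j}\cQ_N^\vee\big)(-u)^i(-v)^j
\end{equation}
on the permutahedral variety, where $\cS_N$ and $\cQ_N$ are the tautological classes of \cite{BEST}.

\begin{theorem}[{\cite[Sections 6 and 7]{FS12}; see also \cite[Section 10]{BEST}}]\label{FSFormula}
We have $H_{N\oplus N'}=H_NH_{N'}$. If $N$ is connected and has at least two elements, then $H_N$ does not depend on the $T_e$, and
\[ H_N=-g_N(uv-1). \]
\end{theorem}

In \cite{FS12} the orderings with the same basis $B$ are collected. The reciprocals of their denominators sum to the lattice point generating function of the cone of $\Delta(N)$ at $e_B$, which makes the first assertion visible.

A single coloop $e$ has $H=1-uT_e^{-1}$, and a single loop $e$ has $H=1-vT_e$. Suppose that $N$ has $c$ coloops and $\ell$ loops, and that its other components are $N_1,\dots,N_s$. Then
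\begin{equation}\label{DegreesOfH}
\deg_uH_N=c+\sum_j\deg g_{N_j},\qquad \deg_vH_N=\ell+\sum_j\deg g_{N_j}.
\end{equation}
For a connected matroid, either variable measures the degree of $g$. We will need both.

\subsection{A sum over faces}
For $x\in\RR^E$, let $\gr^xM$ be the matroid whose bases are the bases of $M$ of greatest $x$-weight. Let $E_1,\dots,E_q$ be the level sets of $x$, in decreasing order of value, and put $S_k=E_1\cup\cdots\cup E_k$. Then $\gr^xM=\bigoplus_kM|S_k/S_{k-1}$.

Fix a nonempty set $A\subseteq E$. For an ordering $\rho=(a_1,\dots,a_p)$ of $A$, let
\[ V_\rho=\{x\in\RR^E : x(a_k)=-k\text{ for }1\le k\le p\}. \]
The hyperplanes $x(e)=x(e')$ divide $V_\rho$ into relatively open cells, none of which contains a line. These cells correspond to the ordered set partitions $(E_1,\dots,E_q)$ in which $a_1,\dots,a_p$ lie in distinct blocks, in that order. A cell has dimension $q-p$, and it is bounded exactly when $a_1\in E_1$ and $a_p\in E_q$. We write $\gr^\gamma M$ for the common value of $\gr^xM$ on the cell $\gamma$.

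\begin{lemma}\label{Regroup}
We have
\[
H_M=\sum_\rho\frac{1}{\prod_{k=1}^{p-1}(1-T_{a_{k+1}}/T_{a_k})}\ \sum_{\substack{\gamma\subseteq V_\rho\\ \textup{bounded}}}(-1)^{\dim\gamma}H_{\gr^\gamma M}.
\]
\end{lemma}

\begin{proof}
Let $\pi$ be an ordering of $E$. We attach the monomial $z_l=T_{\pi_{l+1}}/T_{\pi_l}$ to the gap between positions $l$ and $l+1$. By multiplicativity, $H_{\gr^\gamma M}$ is a sum over the orderings $\pi$ which refine the ordered set partition of $\gamma$. The term of $\pi$ is $f_\pi/\prod(1-z_l)$, where $f_\pi$ is computed in $M$ and the product runs over the gaps inside blocks.

Fix $\pi$, and let $\rho$ be the ordering that it induces on $A$. Let $G_k$ be the set of gaps between $a_k$ and $a_{k+1}$. The bounded cells refined by $\pi$ are obtained by cutting $\pi$ at a nonempty subset $J_k$ of each $G_k$, and such a cell has dimension $\sum_k(|J_k|-1)$. So $\pi$ contributes
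\[
\frac{f_\pi}{\prod_{l=1}^{n-1}(1-z_l)}\ \prod_{k=1}^{p-1}\ \sum_{\emptyset\neq J\subseteq G_k}(-1)^{|J|-1}\prod_{l\in J}(1-z_l)
\]
to the inner sum for $\rho$. The $k$-th factor of the product is $1-\prod_{l\in G_k}z_l=1-T_{a_{k+1}}/T_{a_k}$. These factors cancel the denominator attached to $\rho$, leaving the term of $\pi$ in $H_M$.
\end{proof}

Many of the terms in Lemma~\ref{Regroup} cancel. The next proposition records what we need to know about the others.

\begin{prop}\label{Relevant}
Let $M$ be connected and let $\emptyset\ne A\subseteq E$. Then $H_M$ is a linear combination, with coefficients independent of $u$ and $v$, of polynomials $H_N$ for rank $r$ matroids $N$ on $E$ with the following properties.
\begin{enumerate}
\item $\rk_NS\le\rk_MS$ for all $S\subseteq E$.
\item Each component of $N$ contains at most one element of $A$.
\item If $S$ is a proper nonempty separator of $N$, and $S$ either contains $A$ or is disjoint from $A$, then $\rk_NS<\rk_MS$.
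\item All loops and coloops of $N$ lie in $A$.
\end{enumerate}
\end{prop}

\begin{proof}
Every matroid $N=\gr^\gamma M$ in Lemma~\ref{Regroup} satisfies (1) and (2). Fix $\rho$ and such an $N$, and let $U=\{x\in V_\rho:\gr^xM=N\}$. This is the intersection of $V_\rho$ with the relative interior of a normal cone of $\Delta(M)$. So $U$ is a relatively open polyhedron, and it is a union of cells. Since $M$ is connected, the normal cone has lineality space $\RR e_E$. This line is not parallel to $V_\rho$, so $U$ contains no line.

Consider the Euler characteristic, that is, the linear functional on indicator functions of polyhedra which is $1$ on every nonempty closed polyhedron \cite[Section I.7]{Barvinok}. On a relatively open polyhedron of dimension $d$ containing no line, it is $(-1)^d$ in the bounded case and $0$ in the unbounded case. Therefore the sum of $(-1)^{\dim\gamma}$ over the bounded cells $\gamma\subseteq U$ vanishes if $U$ is unbounded. We may thus keep only those $N$ for which $U$ is bounded.

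Suppose that (3) fails for $S$. Then every basis of $N$ meets $S$ in $\rk_MS$ elements, and so maximizes $e_S$ on $\Delta(M)$. It follows that $\gr^{x+\lambda e_S}M=N$ for all $x\in U$ and $\lambda\ge0$. If $S$ is disjoint from $A$, this gives a ray in $U$ with direction $e_S$. If $S\supseteq A$, it gives a ray with direction $e_S-e_E$. Either contradicts the boundedness of $U$.

Finally, let $e\notin A$. If $e$ were a coloop of $N$, then $S=\{e\}$ would violate (3). If $e$ were a loop, then $S=E\setminus\{e\}$ would violate (3).
\end{proof}

\section{Proof of Theorem~\ref{MainDegree}}\label{DegreeSection}

If $\cP$ is a partition of $E$ and $N'$ is a matroid on a subset of $E$, we write $\df_{N'}(\cP)$ for the deficiency of the partition that $\cP$ induces on the ground set of $N'$. We first show that deficiency is not lost on passing to the matroids of Proposition~\ref{Relevant}.

\begin{lemma}\label{DeficiencySurvives}
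Let $N$ be as in Proposition~\ref{Relevant}, and let $N_1,\dots,N_s$ be its components with at least two elements. If $A$ is contained in a single part of $\cP$, then
\[ \df_M(\cP)\le\sum_j\df_{N_j}(\cP). \]
\end{lemma}

\begin{proof}
We may assume that $\cP$ has at least two parts. Let $p_j$ be the number of parts which meet $N_j$, and let $J=\{j:p_j\ge2\}$. Rank is additive over the components of $N$, and a component lying in one part contributes nothing to $r-\sum_{S\in\cP}\rk_NS$. Therefore
\[ 2r-2\sum_{S\in\cP}\rk_NS=\sum_{j\in J}\big(\df_{N_j}(\cP)-p_j\big). \]
Let $z$ be the number of parts which are separators of $N$. Every part contains $A$ or is disjoint from it, so properties (1) and (3) give $\sum_S\rk_MS\ge z+\sum_S\rk_NS$. A part which is not a separator meets some $N_j$ with $j\in J$, so $|\cP|\le z+\sum_{j\in J}p_j$. Combining these,
\[
\df_M(\cP)=2r-2\sum_{S\in\cP}\rk_MS+|\cP|\le\sum_{j\in J}\df_{N_j}(\cP)-z .
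\]
The terms with $j\notin J$ are $0$ by convention, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainDegree}]
We use induction on $n$. Discarding the partitions of nonpositive deficiency only strengthens the claim, so we do this. If no partitions remain, the claim is that $\deg g_M\le r$, which is known. Otherwise, note that
\[ \df_M(\{S,E\setminus S\})=2-2\big(\rk S+\rk(E\setminus S)-r\big)\le0 \]
because $M$ is connected. So each $\cP_i$ has at least three parts.

Let $S_0$ be a part of greatest cardinality among all the $\cP_i$, say $S_0\in\cP_1$. For $i\geq 2$, choose $S\in\cP_1$ and $S'\in\cP_i$ with $S\cup S'=E$. If $S\ne S_0$, then $S'\supseteq E\setminus S\supsetneq S_0$, contrary to the choice of $S_0$. Hence $S=S_0$, and
\begin{equation}\label{Leaf}
E\setminus S_0\text{ lies in a single part of }\cP_i\text{ for every }i\ge2.
\end{equation}

We will apply Proposition~\ref{Relevant} to a set $A\subseteq E\setminus S_0$ with $|A|\ge2$. Let $N$ be one of the resulting matroids. Say that it has $c$ coloops, $\ell$ loops and further components $N_1,\dots,N_s$, so that $\sum_j\rk N_j=r-c$. By property (2), each $N_j$ has fewer than $n$ elements. The partitions induced on $N_j$ by the $\cP_i$ remain pairwise compatible, so the inductive hypothesis applies to them. There are two cases.

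\smallskip
\emph{Case 1: some part of $\cP_1$ other than $S_0$ has at least two elements.} Take $A$ to be this part. By \eqref{Leaf}, Lemma~\ref{DeficiencySurvives} applies to every $\cP_i$. Using \eqref{DegreesOfH} and induction,
\[
\deg_uH_N\le c+\sum_j\Big(\rk N_j-\sum_{i=1}^m\df_{N_j}(\cP_i)\Big)\le r-\sum_{i=1}^m\df_M(\cP_i).
\]
The same bound then holds for $\deg_uH_M=\deg g_M$.

\smallskip
\emph{Case 2: all parts of $\cP_1$ other than $S_0$ are singletons.} Take $A=E\setminus S_0$. Now Lemma~\ref{DeficiencySurvives} applies to $\cP_2,\dots,\cP_m$, and we use the other variable:
\[
\deg_vH_N\le\ell+(r-c)-\sum_{i=2}^m\df_M(\cP_i).
\]
It remains to show that $\df_M(\cP_1)\le c-\ell$.

Let $b$ be the number of the $N_j$ which meet $A$. By properties (2) and (4), we have $|A|=c+\ell+b$. Deleting one element from the connected matroid $N_j$ does not lower its rank, so $\rk_NS_0=r-c$. We also have
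\[ \df_M(\cP_1)=2(r-\rk_MS_0)+1-|A|. \]
If $b\ge1$, then $\rk_MS_0\ge r-c$ shows that this is at most $2c+1-(c+\ell+1)=c-\ell$. If $b=0$, then $S_0$ is a separator of $N$. Property (3) gives $\rk_MS_0\ge r-c+1$, and the deficiency is at most $c-\ell-1$. This proves the required bound for $\deg_vH_N$, and hence for $\deg_vH_M=\deg g_M$.
\end{proof}

\section{The external activity complex}\label{ComplexSection}

We recall some terminology. A simplicial complex $\Gamma$ on a set of size $p$, whose largest faces have $d$ elements, has a Stanley--Reisner ring with Hilbert series
\[ \frac{K(\Gamma;U)}{(1-U)^p}=\frac{h(\Gamma;U)}{(1-U)^d}. \]
The numerators are the \newword{$K$-polynomial} and the \newword{$h$-polynomial} of $\Gamma$. We allow elements of the set which are not faces. Cohen--Macaulayness is always meant over $\CC$. Links and joins of Cohen--Macaulay complexes are Cohen--Macaulay, and $h$-polynomials multiply under joins.

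\begin{theorem}[Stanley \cite{Stanley}]\label{Monotone}
If $\Gamma'\subseteq\Gamma$ are Cohen--Macaulay complexes of the same dimension, then $h(\Gamma';U)\le h(\Gamma;U)$ coefficientwise.
\end{theorem}

Let $M$ be loop-free and let $w\in\RR^E$ be generic. For a circuit $C$ of $D(M)$, let $I_w(C)$ be its half of greatest $w$-weight. The \newword{external activity complex} $\Delta_w(M,M)$ is the complex on $\{x_e,y_e:e\in E\}$ whose Stanley--Reisner ideal is generated by the monomials
\[ \prod_{e\in I_w(C)}x_e\prod_{e\in C\setminus I_w(C)}y_e, \]
as $C$ runs over the circuits of $D(M)$. Berget and Fink define the complex by its facets, and they prove that it has this ideal for all matroids \cite[Theorem B and the discussion following it]{BF}.

\begin{theorem}[{Berget--Fink \cite[Theorem C]{BF}; see also \cite{WangWeights}}]\label{BFTheorem}
The complex $\Delta_w(M,M)$ is Cohen--Macaulay, and its facets have $n+\rk D(M)$ elements. When the two sets of variables are graded separately, its $K$-polynomial is
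\[ \sum_{i,j}\chi\big(\ext{i}\cQ_M^\vee\cdot\ext{j}\cQ_M^\vee\big)(-U_1)^i(-U_2)^j . \]
\end{theorem}

We only need one link of this complex. Let $\Gamma_w(M)$ be the complex on $E$ whose faces are the sets containing no $I_w(C)$. Halves are nonempty, so $\{y_e:e\in E\}$ is a face of $\Delta_w(M,M)$, and $\Gamma_w(M)$ is its link.

\begin{prop}\label{OmegaIsTop}
The complex $\Gamma_w(M)$ is Cohen--Macaulay, its facets have $\rk D(M)$ elements, and its $h$-polynomial does not depend on $w$. If $D(M)$ is connected and $n\geq 2$, then the coefficient of $U^{r-1}$ in this $h$-polynomial is $\omega(M)$.
\end{prop}

\begin{proof}
The first two claims follow from Theorem~\ref{BFTheorem}. The finely graded $K$-polynomial of a complex is $\sum_F\prod_{i\in F}U_i\prod_{i\notin F}(1-U_i)$, summed over its faces $F$. Setting the variables of one face equal to $1$ therefore gives the $K$-polynomial of its link. So
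\[ K(\Gamma_w(M);U)=\sum_{i,j}(-1)^j\chi\big(\ext{i}\cQ_M^\vee\cdot\ext{j}\cQ_M^\vee\big)(-U)^i, \]
which does not depend on $w$ and has degree at most $n-r$.

Suppose that $D(M)$ is connected. Then $M$ is connected and $\rk D(M)=2r-1$, by Lemmas~\ref{TwoIffThree} and~\ref{ConnectedRank}. Nonequivariantly, $\cS_M+\cQ_M$ is trivial, so $\ext{n-r}\cQ_M^\vee=\ext{r}\cS_M$. By \eqref{HAsChi} and Theorem~\ref{FSFormula}, the number $\chi(\ext{r}\cS_M\cdot\ext{j}\cQ_M^\vee)$ is $-\omega(M)$ for $j=r$ and is $0$ otherwise. Hence the coefficient of $U^{n-r}$ in the $K$-polynomial is $(-1)^{n+1}\omega(M)$. Now compare leading terms in
\[ K(\Gamma_w(M);U)=(1-U)^{n-2r+1}\,h(\Gamma_w(M);U). \qedhere \]
\end{proof}

\section{Proof of Theorem~\ref{MainOmega}}\label{OmegaSection}

For a nonempty set $A\subseteq E$, write $h_A(U)$ for the $h$-polynomial of $\Gamma_w(M|A)$. If $A$ is a singleton, then $h_A(U)=1$.

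\begin{prop}\label{EarInequality}
Suppose that $D|A$ is connected, and let $S$ be an ear of $A$ with $|S|=2k+1$. Then, coefficientwise,
\[ h_{A\cup S}(U)\ \ge\ (1+U+\cdots+U^k)\,h_A(U). \]
\end{prop}

\begin{proof}
Let $\sigma\subseteq S$ be as in Proposition~\ref{CommonHalf}. Since the $h$-polynomials do not depend on the weights, we may choose a generic $w\in\RR^{A\cup S}$ with
\[ w(e)>\sum_{e'\notin\sigma}|w(e')|\qquad\text{for all }e\in\sigma. \]
Then a set containing $\sigma$ is heavier than any set which does not contain $\sigma$. By Lemma~\ref{EarsExist}(1) and Proposition~\ref{CommonHalf}, we have $\sigma\subseteq I_w(C)$ for every circuit $C$ of $D|(A\cup S)$ which is not contained in $A$.

Let $\Lambda$ be the complex of subsets of $S$ which do not contain $\sigma$. We have just shown that
\[ \Gamma_w(M|A)*\Lambda\ \subseteq\ \Gamma_w(M|(A\cup S)). \]
The complex $\Lambda$ is the join of the boundary of the simplex on $\sigma$ with the simplex on $S\setminus\sigma$. So it is Cohen--Macaulay, its facets have $|S|-1$ elements, and its $h$-polynomial is $1+U+\cdots+U^k$. Both sides of the inclusion are thus Cohen--Macaulay, with facets of size $\rk_DA+|S|-1=\rk_D(A\cup S)$. The result follows from Theorem~\ref{Monotone}.
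\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainOmega}]
Conditions (2) and (3) are equivalent by Lemma~\ref{TwoIffThree}. If they fail, then Theorem~\ref{MainDegree} with $m=1$ gives $\deg g_M<r$, so $\omega(M)=0$.

Suppose that they hold. For $A\neq\emptyset$ with $D|A$ connected, let $\eta(A)$ be the coefficient of $U^{\rk A-1}$ in $h_A(U)$. Thus $\eta(A)=1$ if $|A|=1$, and $\eta(A)=\omega(M|A)$ otherwise, by Proposition~\ref{OmegaIsTop}. An ear $S$ with $2k+1$ elements raises the rank in $M$ by exactly $k$, so Proposition~\ref{EarInequality} gives
\[ \eta(A\cup S)\ge\eta(A). \]
By Lemma~\ref{EarsExist}, we can pass from any such $A$ to $E$ by adding ears. Therefore $\omega(M)\ge\eta(A)$. Taking $A$ to be a singleton, we obtain $\omega(M)\ge1$.

For the last assertion, let $M|A$ be connected. If $|A|\ge2$ and $D|A$ is connected, we have just shown that $\omega(M)\ge\omega(M|A)$. In all other cases $\omega(M|A)=0$.
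\end{proof}

\section{Consequences and special cases}\label{SpecialCases}

\subsection{Algorithms and weak maps}

\begin{cor}
Given an independence oracle for $M$, one can decide in polynomial time whether $\omega(M)>0$.
\end{cor}

\begin{proof}
The components of a matroid can be read off from the fundamental circuits of one basis, so we may assume that $M$ is connected. By the matroid union theorem, $X$ is independent in $D(M)$ if and only if, for every $e\in X$, the set obtained from $X$ by adding a parallel copy of $e$ is a union of two independent sets. This can be tested in polynomial time \cite[Section 42.3]{Schrijver}. So we can compute the components of $D(M)$ and apply Theorem~\ref{MainOmega}.
\end{proof}

When $M$ is connected and $\omega(M)=0$, the components of $D(M)$ form a partition of positive deficiency, so the algorithm also returns a certificate.

\begin{cor}
If $M'$ is connected, $\omega(M')>0$ and $\Delta(M')\subseteq\Delta(M)$, then $\omega(M)>0$.
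\end{cor}

\begin{proof}
The matroid $M$ is connected, and $\df_M(\cP)\le\df_{M'}(\cP)$ for every $\cP$.
\end{proof}

\subsection{Equality in Speyer's bound}
Let $n\ge2r$. Nonnegativity of $\omega$ implies that a matroid subdivision of the rank $r$ hypersimplex in $\RR^n$ has at most $\binom{n-r-1}{r-1}$ interior faces of dimension $n-r$.

\begin{cor}
This bound is attained if and only if, for every interior face $\Delta(N)$ of dimension greater than $n-r$, some component of $N$ has a partition of positive deficiency.
\end{cor}

\begin{proof}
The uniform matroid has $\omega=\binom{n-r-1}{r-1}$, and this is the sum of $\omega(N)$ over the interior faces. Those $N$ have no loops or coloops, so they have at most $r$ components. The faces of dimension $n-r$ are those with exactly $r$ components, all of rank one, and each of them contributes $1$. By Theorem~\ref{MainOmega}, any other face contributes $0$ if it satisfies the stated condition, and a positive amount if it does not.
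\end{proof}

\subsection{Graphs}

\begin{proof}[Proof of Corollary~\ref{MainRigid}]
Let $M$ be the cycle matroid of a simple graph $G$. A set of edges is independent in $D(M)$ exactly when each nonempty subset $Y$ satisfies $|Y|\le2|V(Y)|-3$, where $V(Y)$ is the set of vertices that it covers. By Laman's theorem \cite{Laman}, $D(M)$ is the generic rigidity matroid of $G$ in the plane. Jackson and Jord\'an \cite{JJ} proved that, for a $3$-connected graph, generic global rigidity, redundant rigidity and connectivity of this matroid are all equivalent. Since $M$ is connected, Theorem~\ref{MainOmega} applies.
\end{proof}

\subsection{Comparison with earlier computations}
Let $M$ be connected, and let $S$ be a proper nonempty subset of $E$. The partition consisting of $S$ and the singletons outside $S$ has deficiency
\[ (|S|-2\rk S)-(n-2r)+1. \]
So the vanishing criterion of \cite[Section 10]{FSS} corresponds to the partitions with at most one large part. When $n=2r$, condition (3) of Theorem~\ref{MainOmega} says that $E$ is the only nonempty crowded set, in agreement with \cite[Section 12]{FSS}.

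\begin{eg}
Let $M$ be the rank $3$ matroid on $\{1,\dots,5\}$ with three-point lines $125$ and $345$. The partitions $1|2|345$ and $125|3|4$ each have deficiency $1$, and they are compatible. Either one shows that $\omega(M)=0$, and the two together show that $g_2(M)=0$. This is the matroid used in \cite[Section 4]{FSS} to exhibit negative terms in their formula for $g_2$.
\end{eg}

\begin{prop}
Conjecture~\ref{DegreeConj} holds for series-parallel matroids, and for connected matroids of rank at most $3$.
\end{prop}

\begin{proof}
A series-parallel matroid has $g_M(t)=t$. By Theorem~\ref{MainDegree}, it is enough to construct a compatible family of total deficiency $r-1$. For the uniform matroid of rank $1$ on two elements, take the empty family. When an element $e'$ is added in series or in parallel with $e$, put $e'$ in the same part as $e$ in each partition. This changes no deficiency. A series extension raises the rank by one, and in that case we add the partition with parts $\{e\}$, $\{e'\}$ and $E\setminus\{e,e'\}$. It has deficiency $1$ and is compatible with all the others.

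Now let $M$ be connected of rank at most $3$, and not series-parallel. Then $\beta(M)\ge2$ by \cite{Brylawski}. Setting $u=v=0$ in Theorem~\ref{FSFormula} gives $g_M(-1)=-1$, so $\deg g_M\ge2$. If $\delta(M)=0$, we are done by Theorem~\ref{MainOmega}. Otherwise, Theorem~\ref{MainDegree} gives $2\le\deg g_M\le r-\delta(M)\le2$.
\end{proof}

\end{document}
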